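\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\g}{\mathfrak g}
\renewcommand{\sl}{\mathfrak{sl}}
\newcommand{\hs}{\widehat\sigma}
\newcommand{\ul}{{\underline\lambda}}
\newcommand{\um}{{\underline\mu}}
\newcommand{\tT}{\widetilde T}
\newcommand{\fB}{\mathfrak B}
\newcommand{\BB}{\mathbb B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\ff}{\mathbf f}
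\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Lef}{Lef}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\hgt}{ht}

\title{Folding symmetries of link homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the folding problem for link homology in all Lie types and for all colors. An automorphism of a simply-laced Dynkin diagram is shown to act on Webster's homology of any link with invariant labels, so that (i) the eigenspaces are link invariants, and (ii) the graded Lefschetz number is the quantum invariant of the folded Lie algebra, of type $B$, $C$, $F_4$ or $G_2$. For $\sl_{2n+1}$, which lies outside Lusztig's folding theory, the action involves a grading sign of the kind introduced by Khovanov and Sano.
\end{abstract}

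\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

An automorphism $a$ of the Dynkin diagram of a simply-laced Lie algebra $\g$ determines a \textit{folded} Lie algebra $\g_a$, and every algebra of type $B$, $C$, $F_4$ or $G_2$ arises in this way. Many numbers attached to $\g_a$ are traces of $a$ on vector spaces attached to $\g$:
\begin{itemize}
\item weight multiplicities, by Jantzen's twining formula \cite{Jan,FSS},
\item dimensions of spaces of tensor invariants, by Hong and Shen \cite{HS},
\item structure constants of canonical bases, by Lusztig \cite{Lus} and McNamara \cite{McN}, provided that no orbit of $a$ contains an edge.
\end{itemize}
The \textit{folding problem for link homology} asks for the same description of the Reshetikhin--Turaev invariants $P_{\g_a}$ of links. The vector space should now be a link homology for $\g$.

Bodish, Elias and Rose \cite[Section 1.1]{BER} pointed out that this principle had not been realized for links, and they treated one family of cases. They constructed an involution of the $\Lambda^n$-colored $\sl_{2n}$ Khovanov--Rozansky homology, and proved that its trace is the spin-colored $\mathfrak{so}_{2n+1}$ polynomial for $n\le3$. For larger $n$ their result depends on three conjectures. Their construction uses skew Howe duality, so it is specific to type $A$.

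We solve the problem in general, using the homology $\cK(L)$ that Webster \cite{Web} defined for all Lie algebras and all labels.

\begin{mainthm}
Let $\g$ be a simple simply-laced Lie algebra, and $a$ an automorphism of its Dynkin diagram of order $r\in\{2,3\}$. Let $L$ be a framed oriented link whose components are labeled by $a$-invariant dominant weights. Then the homology $\cK(L)$, with complex coefficients, has a bigraded automorphism $\hs$ with $\hs^r=1$ such that
\begin{enumerate}[label=(\roman*)]
\item the bigraded dimensions of the eigenspaces of $\hs$ are invariants of $L$, and
\item $\displaystyle\sum_{i,j}(-1)^iq^j\tr\big(\hs\mid\cK^{i,j}(L)\big)=\pm P_{\g_a}(L)$, where the sign is $+$ if $r=2$.
\end{enumerate}
\end{mainthm}

For $\sl_{2n+1}$, the construction uses a sign like that of Khovanov and Sano \cite{KS}. The Galois involution of the Frobenius algebra of equivariant Khovanov homology preserves the multiplication and negates the comultiplication. They correct it by the sign $(-1)^{\deg/2}$. The result commutes with every elementary cobordism, and so acts on link homology. Relabeling the strands of Webster's diagrams by $a$ has the same defect for $\sl_{2n+1}$, and a sign of the same kind removes it. The paper proceeds in three steps:
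\begin{enumerate}[label=(\roman*)]
\item $\hs$ acts on Webster's algebras and braiding bimodules (Section \ref{sec:aut}),
\item the Grothendieck groups twisted by $\hs$ are tensor products of representations of $U_q(\g_a)$, and the braiding functors induce its $R$-matrices (Section \ref{sec:K}), and
\item the action passes to link homology and has the stated trace (Section \ref{sec:links}).
\end{enumerate}
The twisted Grothendieck group is due to Lusztig. Step (ii) is modeled on Webster's computation of the ordinary one.

\subsection*{Preliminaries}

We recall what is needed from \cite{Web}. We work over $\C$ with graded left modules, and read diagrams upward. A vector of degree $j$ contributes $q^j$ to a graded dimension, so our $q$ is the inverse of Webster's.

Let $I$ be the vertex set of the Dynkin diagram of $\g$. Normalize $(\alpha_i,\alpha_i)=2$, and write $\lambda^i=(\lambda,\alpha_i)$. Orient the edges. Put $Q_{ij}(u,v)=u-v$ if $i\to j$, and $Q_{ij}(u,v)=v-u$ if $j\to i$. Put $Q_{ii}=0$, and $Q_{ij}=1$ in the remaining cases.

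Let $\ul=(\lambda_1,\dots,\lambda_\ell)$ be a sequence of dominant weights. The algebra $\tT^\ul$ is spanned by diagrams with pairwise disjoint red strands labeled $\lambda_1,\dots,\lambda_\ell$, and black strands labeled by $I$. Black strands may carry dots, which we denote by $y,y',y''$ from left to right. The relations have the following form, with signs that do not depend on the labels.
\begin{enumerate}[label=(R\arabic*)]
\item Dots slide through crossings. For two black strands with equal labels, there is a correction term, which is $\pm$ the pair of uncrossed strands.
\item A bigon of black strands $i,j$ equals $Q_{ij}(y,y')$.
\item A bigon of a black strand $i$ and a red strand $\lambda$ equals $y^{\lambda^i}$.
\item Triangle moves hold exactly, unless both outer strands are black with the same label $i$. In that case the correction term is $\pm\big(Q_{ij}(y'',y')-Q_{ij}(y,y')\big)/(y''-y)$ if the middle strand is black with label $j$, and $\pm\sum_{s+t=\lambda^i-1}y^s(y'')^t$ if it is red with label $\lambda$.
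\end{enumerate}
A dot has degree $2$, a black crossing has degree $-(\alpha_i,\alpha_j)$, and a crossing of black and red has degree $\lambda^i$. The \textit{content} of a diagram is the sum $\beta=\sum\beta_i\alpha_i$ of its black labels, and its \textit{weight} is $\sum\lambda_k-\beta$. With no red strands we obtain the KLR algebra $R=\bigoplus R_\beta$. The algebra $T^\ul$ is the quotient of $\tT^\ul$ by the idempotents whose leftmost strand is black.

Placing diagrams side by side gives an induction product $M*N$ of $\tT$-modules. Let $M\circ N$ be the largest quotient of $M*N$ that is a $T$-module. Let $v_\lambda$ be the one-dimensional $T^\lambda$-module without black strands. We use the following results.

\begin{enumerate}[label=(W\arabic*)]
\item \cite[Section 4]{Web} Choose a reduced diagram for each permutation of the strands that keeps the red ones in order. These diagrams, multiplied by monomials in the dots, form a basis of $\tT^\ul$. Hence $M*N$ is a sum of copies of $M\boxtimes N$ indexed by shuffles, and restrictions of $M*N$ have Mackey filtrations as in \cite[Proposition 2.18]{KL}.

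\item \cite[Section 4]{Web}, \cite{WebCB} The algebra $T^\ul$ is finite dimensional, and $T^\lambda$ is a quotient of $R$. Moreover, $T^\ul$ is graded Morita equivalent to a positively graded algebra that is semisimple in degree $0$. We use the derived category of bounded above complexes of projectives which have finitely many generators below any given internal degree. By positivity, it contains all finite-dimensional modules.

\item \cite{KL}, \cite[Sections 4 and 5]{Web} The Grothendieck group $K_0(R)$ of projectives is $U_q^-(\g)$, with product and coproduct given by induction and restriction. Similarly, $K_0(T^\ul)$ is the tensor product $V_{\lambda_1}\otimes\dots\otimes V_{\lambda_\ell}$ of irreducible representations. On $T$-modules, the product $M\circ N$ is associative, is exact in both variables, and induces $\otimes$. For a projective $R$-module $Q$, the functor $-\circ Q$ is exact and induces the action of $[Q]$.

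\item \cite[Section 5]{Web} Let $N_k$ be indecomposable projective $T^{\lambda_k}$-modules. The \textit{standard module} $N_1\circ\dots\circ N_\ell$ has a simple head, and this gives a bijection between such tuples and simple $T^\ul$-modules, up to shifts. Its minimal projective resolution is finite. The terms after the first involve only tuples whose sequence of contents is strictly larger in a fixed partial order. Every projective module has a finite filtration by standard modules.

\item \cite[Section 6]{Web} The bimodule $\fB_k$ is spanned by diagrams in which the $k$-th and $(k+1)$-st red strands cross once. This crossing has degree $-(\lambda_k,\lambda_{k+1})$. Besides the relations above, black strands slide across it. Reduced diagrams with dots, chosen as in (W1), span $\fB_k$. The functor $\BB_k=\fB_k\otimes^{\mathbf L}-$ is an equivalence, and induces the braiding on $K_0$. For projective $T^{\lambda_k}$-modules $N_k$, the object $\BB_{\ell-1}(N_1\circ\dots\circ N_{\ell-1}\circ v_\mu)$ is isomorphic to an internal shift of the module $N_1\circ\dots\circ N_{\ell-2}\circ v_\mu\circ N_{\ell-1}$.

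\item \cite[Sections 7 and 8]{Web} Let $\mu^*=-w_0\mu$. Up to shift, there is a unique simple $T^{(\mu,\mu^*)}$-module $L_\mu$ of weight $0$ that is killed by all idempotents whose rightmost strand is black. It satisfies $L_\mu\circ Q=0$ for projective $Q$ of nonzero content. Each labeled framed oriented tangle determines a functor up to isomorphism, compatibly with composition. Crossings give $\BB_k^{\pm1}$. A cup at the far right gives $-\circ L_\mu$, and a cap at the far right gives its left adjoint, both up to a shift depending only on the label and orientation. A change of framing gives a shift. The value on a link is $\cK(L)$, whose graded Euler characteristic is $\pm P_\g(L)$.
\end{enumerate}

From now on, all red labels are $a$-invariant. Inspection of the diagrams with a nontrivial automorphism shows that such weights satisfy $\mu^*=\mu$.

\section{Automorphisms}\label{sec:aut}

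\subsection{Relabeling \texorpdfstring{$\sigma$}{sigma}}

For a diagram $D$, let $\sigma(D)$ be obtained by replacing each black label $i$ with $a(i)$. Since $\lambda^{a(i)}=\lambda^i$, the only data in the relations that $\sigma$ can change are the polynomials $Q_{ij}$.

If $\g\neq\sl_{2n+1}$, then $a$ fixes a vertex, and we orient all edges away from it. This orientation is $a$-invariant, so $\sigma$ is an automorphism of $\tT^\ul$.

If $\g=\sl_{2n+1}$, then $a$ flips the middle edge, and no orientation is invariant. We take the linear orientation, so that
\begin{equation}\label{eq:Q}
Q_{a(i)a(j)}=-Q_{ij}\qquad\text{for adjacent } i,j.
\end{equation}
Now $\sigma$ respects (R1) and (R3), but it respects (R2) and the black case of (R4) only up to a sign.

\subsection{Graded automorphism \texorpdfstring{$\hs$}{sigma-hat}}

For $\g=\sl_{2n+1}$, put
\[
n(D)=\#\{\text{dots}\}+\#\{\text{crossings of equally labeled black strands}\}+\sum\lambda^i,
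\]
where the last sum runs over the crossings at which a black strand $i$ passes from the right to the left of a red strand $\lambda$. Modulo $2$, this is half of the degree carried by the dots, the crossings of equal labels and the red crossings, when the degree of a red bigon is charged to one of its two crossings. Following the pattern of \cite[Section 1.2]{KS}, define
\[
\hs(D):=(-1)^{n(D)}\sigma(D).
\]
For all other $\g$, put $\hs:=\sigma$.

\begin{prop}\label{prop:aut}
The map $\hs$ defines graded automorphisms of $\tT^\ul$, $T^\ul$ and the bimodules $\fB_k$. It satisfies $\hs^r=1$ and is compatible with placing diagrams side by side.
\end{prop}

\begin{proof}
Only $\sl_{2n+1}$ needs an argument. The number $n(D)$ is additive under both compositions and is unchanged by $\sigma$. So it suffices to check the relations.

In (R1), the terms with a correction contain one dot and one crossing of equal labels, so all three terms have sign $+1$. In (R2) for adjacent labels, negating the dots negates $Q_{ij}$, and this cancels the sign in \eqref{eq:Q}. Both sides of (R3) have sign $(-1)^{\lambda^i}$.

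In the black case of (R4), a nonzero correction occurs only for adjacent $i,j$, and is then a constant. Each of the two triangles contains one crossing of equal labels, which again cancels the sign in \eqref{eq:Q}. In the red case, each triangle has sign $(-1)^{1+\lambda^i}$, and so does the correction.

The remaining relations equate two diagrams with the same dots and the same crossings, counted with labels and directions, or say that a bigon equals $0$ or $1$. This includes the slides across a red crossing. Finally, $\hs$ permutes the idempotents whose leftmost strand is black.
\end{proof}

A \textit{block crossing} is a diagram without dots in which one group of parallel strands crosses another, summed over all black labelings with prescribed contents in the two groups.

\begin{lem}\label{lem:block}
Suppose that both contents are $a$-invariant, and that one group is black or is a single red strand. Then the block crossing is fixed by $\hs$.
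\end{lem}

\begin{proof}
It is fixed by $\sigma$. For $\sl_{2n+1}$, the number $n(D)$ is a sum of terms $\sum_i\beta_i\gamma_i$ and $\sum_i\lambda^i\gamma_i$, where $\beta,\gamma,\lambda$ are invariant. These are even, because $a$ acts freely on $I$.
\end{proof}

\subsection{Various foldings}

Let $J$ be the set of orbits of $a$ on $I$. For $j\in J$, put
\[
\alpha_j:=c_j\sum_{i\in j}\alpha_i,\qquad
c_j=\begin{cases}2&\text{if $j$ consists of two adjacent vertices},\\1&\text{otherwise}.\end{cases}
\]
These are the simple roots of the folded algebra $\g_a$. Its weights are the $a$-invariant weights of $\g$, and its fundamental weights are the orbit sums $\sum_{i\in j}\omega_i$. The cases are:
\[
\begin{array}{c|ccccc}
\g&A_{2n-1}&A_{2n}&D_{n+1}&E_6&D_4\ (r=3)\\\hline
\g_a&B_n&C_n&C_n&F_4&G_2
\end{array}
\]
Let $W_\lambda$ be the irreducible representation of $U_q(\g_a)$ with highest weight vector $w_\lambda$. We use the twining formula in the following form.

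\begin{thm}[{\cite{Jan,FSS}}]\label{thm:Jantzen}
Let $a$ act on the irreducible $\g$-module $V_\lambda$, fixing the highest weight vector. For each invariant weight $\nu$, the trace of $a$ on $V_\lambda(\nu)$ is $\dim W_\lambda(\nu)$.
\end{thm}

The quantum group $U_q(\g_a)$ is defined by the restriction of the form $(\ ,\ )$, so that $q_j=q^{(\alpha_j,\alpha_j)/2}$. Its coproduct and braiding are normalized by
\begin{align}
F_j(x\otimes y)&=x\otimes F_jy+q^{(\alpha_j,\wt y)}F_jx\otimes y,\label{eq:coprod}\\
\check R(y\otimes w_\mu)&=q^{-(\wt y,\,\mu)}\,w_\mu\otimes y.\label{eq:R}
\end{align}
These are the conventions of (W3) and (W5), applied to $\g_a$. The invariant $P_{\g_a}$ is defined by this braiding, and its value on the unknot is the quantum dimension.

\section{Twisted Grothendieck groups and tensor products}\label{sec:K}

\subsection{Lefschetz classes}

Let $\F=\C((q^{1/d}))$, where $d$ is a common denominator of the numbers $(\lambda,\mu)$. Suppose that $H$ is a bigraded space with an action of $\hs$, that it is finite dimensional in each internal degree $j$, and that it vanishes for $j\ll0$. Put
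\[
\Lef(H):=\sum_{i,j}(-1)^iq^j\tr(\hs\mid H^{i,j})\in\F.
\]

Let $A$ be one of the algebras $R$, $T^\ul$, or a tensor product of them. An \textit{equivariant} module or complex is one over $A\rtimes\Z/r$. Over $R$ we consider only finitely generated projectives. A simple $A$-module is \textit{fixed} if it is isomorphic to its twist by $\hs$. For each fixed simple module $S$, up to shift, choose an equivariant structure, and let $P_S$ be its equivariant projective cover.

Let $K(A)$ be the $\F$-vector space with basis $\{[P_S]\}$. The class of an equivariant complex $X$ is
\[
[X]:=\sum_{S\text{ fixed}}\Lef\big(\Ext_A(X,S)^*\big)\,[P_S],
\]
where $^*$ denotes the graded dual.

\begin{lem}\label{lem:K}
\begin{enumerate}
\item The class is additive in equivariant short exact sequences.
\item A direct sum of $r$ summands that are permuted cyclically by $\hs$ has class $0$.
\item $K(A\otimes A')=K(A)\otimes K(A')$.
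\item The functors of induction, restriction and braiding induce linear maps on $K$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) follows from the long exact sequence. (2) holds because a cyclic permutation of summands has trace $0$. For (3), a simple module $S\boxtimes S'$ is fixed exactly when $S$ and $S'$ are.

Each functor in (4) is the derived tensor product with an equivariant bimodule. Since $r$ is prime, an equivariant projective is the sum of $\bigoplus_SP_S\otimes H_S$ and a module as in (2), where the $H_S$ are graded representations of $\Z/r$. The functor sends the second part to an object as in (2). So its effect on the class of a projective is determined linearly by its effect on the $P_S$. The same then holds for complexes of projectives, where the sums converge by (W2).
\end{proof}

\subsection{Irreducible representations}

Let $\ff$ be Lusztig's algebra \cite[Chapter 1]{Lus} for the Cartan datum $(\alpha_j,\alpha_{j'})$, with parameter $q^{-1}$ and scalars $\F$. It is the quotient of the free algebra ${}'\ff$ on generators $\theta_j$ by the radical of a bilinear form, and it is isomorphic to $U_q^-(\g_a)$.

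The twist by $\hs$ permutes the indecomposable projective $R$-modules, and it induces $F_i\mapsto F_{a(i)}$ on $K_0(R)$. So the number of fixed ones of an invariant content $\beta$ is the trace of $a$ on $U^-(\g)_\beta$. The same reasoning applies to $T^\lambda$. Theorem \ref{thm:Jantzen}, used with large $\lambda$ for the first equation, gives
\begin{equation}\label{eq:dims}
\dim K(R_\beta)=\dim\ff_\beta,\qquad \dim K(T^\lambda_\beta)=\dim W_\lambda(\lambda-\beta).
\end{equation}
In particular, both spaces vanish unless $\beta\in\sum_j\Z_{\ge0}\alpha_j$. There is exactly one fixed indecomposable projective of content $\alpha_j$, and we denote it by $Q_j$.

When no orbit contains an edge, the next statement is due to McNamara \cite{McN}, following Lusztig. The proof below covers all cases.

\begin{prop}\label{prop:f}
The assignment $\theta_j\mapsto[Q_j]$ defines an algebra isomorphism $\ff\cong K(R)$.
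\end{prop}

\begin{proof}
Induction and restriction give $K(R)$ a product and a coproduct $\Delta$. Consider the Mackey filtration of $\Res(Q*Q')$, indexed by the number of strands that are exchanged between the two factors. It is stable under $\hs$. Each subquotient is a sum over contents, and each summand is identified by means of a block crossing. The summands whose contents are not invariant contribute $0$ by Lemma \ref{lem:K}. For the others, the identification is equivariant by Lemma \ref{lem:block}. Therefore $\Delta$ is an algebra homomorphism for the product
\[
(x_1\otimes x_2)(y_1\otimes y_2)=q^{-(|x_2|,|y_1|)}x_1y_1\otimes x_2y_2,
\]
where $|\cdot|$ denotes the content. By \eqref{eq:dims}, the element $[Q_j]$ is primitive. So the homomorphism $\pi\colon{}'\ff\to K(R)$ with $\pi(\theta_j)=[Q_j]$ preserves coproducts.

For $x\in{}'\ff$, the coefficient of $\theta_{j_1}\otimes\dots\otimes\theta_{j_m}$ in the iterated coproduct of $x$ is the pairing $(x,\theta_{j_1}\cdots\theta_{j_m})$, up to a nonzero factor. If $\pi(x)=0$, then all these coefficients vanish, so $x$ lies in the radical. Thus ${}'\ff/\ker\pi$ both surjects onto $\ff$ and embeds in $K(R)$. By \eqref{eq:dims}, both maps are isomorphisms.
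\end{proof}

Let $F_j$ be the operator on $K(T^\ul)$ induced by $-\circ Q_j$. The algebra $\ff$ has an anti-automorphism that fixes the generators, so these operators define an action of $U_q^-(\g_a)$.

\begin{prop}\label{prop:irrep}
There is an isomorphism $W_\lambda\cong K(T^\lambda)$ of $U_q^-(\g_a)$-modules with $w_\lambda\mapsto[v_\lambda]$.
\end{prop}

\begin{proof}
A fixed simple $T^\lambda$-module is a fixed simple $R$-module. The functor $v_\lambda\circ-$ takes its projective cover over $R$ to its projective cover over $T^\lambda$. So $[v_\lambda]$ generates $K(T^\lambda)$.

Let $m_j=2(\lambda,\alpha_j)/(\alpha_j,\alpha_j)$. By \eqref{eq:dims}, we have $F_j^{m_j+1}[v_\lambda]=0$. These are the defining relations of $W_\lambda$ over $U_q^-(\g_a)$. We obtain a surjection $W_\lambda\to K(T^\lambda)$, and the dimensions agree.
\end{proof}

\subsection{Tensor products}

We write $Q_{(1)}\boxtimes Q_{(2)}$ as shorthand for a restriction $\Res_{\gamma,\beta-\gamma}Q$. A formula in $Q_{(1)}$ and $Q_{(2)}$ means the value of the corresponding functor on this module.

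\begin{lem}\label{lem:filt}
Let $M$, $N$ and $Q$ be equivariant projective modules over $T^\ul$, $T^\mu$ and $R_\beta$, where $N$ has a single content. Then $(M\circ N)\circ Q$ has an $\hs$-stable filtration whose $k$-th subquotient is
\begin{equation}\label{eq:sub}
\bigoplus_{\hgt\gamma=k}q^{(\gamma,\wt N)}\,(M\circ Q_{(1)})\circ(N\circ Q_{(2)}).
\end{equation}
The automorphism $\hs$ permutes the summands according to $a$, and the identification is equivariant on the summands with $a\gamma=\gamma$.
\end{lem}

\begin{proof}
Let $Y_k\subset N*Q$ be the submodule generated by the vectors whose first $k$ strands are black. These vectors form a module over $R\otimes\tT^\mu$, which has a Mackey filtration. No vector of $N$ has a black leftmost strand, so the only nonzero subquotient is the one in which all $k$ strands come from $Q$. Hence this module is
\[
\bigoplus_{\hgt\gamma=k}q^{(\gamma,\wt N)}\,Q_{(1)}\boxtimes(N*Q_{(2)}).
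\]
The isomorphism is given by the block crossing $\psi_\gamma$, which moves the strands of $Q_{(1)}$ to the left across all strands of $N$. Its degree is $(\gamma,\wt N)$.

The vectors of $N*Q_{(2)}$ with a black leftmost strand are carried into $Y_{k+1}$. So $Y_k/Y_{k+1}$ is a quotient of the sum of the shifted modules $Q_{(1)}*(N\circ Q_{(2)})$. Now apply the right exact functor $M\circ-$. The images of the $M\circ Y_k$ filter
\[
M\circ(N*Q)=(M\circ N)\circ Q,
\]
and \eqref{eq:sub} surjects onto the $k$-th subquotient.

All these modules have finite projective dimension, by (W3) and (W4). At $q=1$, the class of $(M\circ N)\circ Q$ in the ordinary Grothendieck group is the sum of the classes \eqref{eq:sub}. Indeed, by (W3), this is the formula for the action of $U^-(\g)$ on a tensor product. So the total dimensions agree, and the surjections are isomorphisms.

The submodules $Y_k$ are $\hs$-stable by definition. For invariant $\gamma$, the element $\psi_\gamma$ is fixed by Lemma \ref{lem:block}.
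\end{proof}

\begin{prop}\label{prop:tensor}
The map $[N_1]\otimes\dots\otimes[N_\ell]\mapsto[N_1\circ\dots\circ N_\ell]$ is an isomorphism
\[
W_{\lambda_1}\otimes\dots\otimes W_{\lambda_\ell}\cong K(T^\ul)
\]
of $U_q^-(\g_a)$-modules. Under it, $[M\circ N]=[M]\otimes[N]$ for all equivariant finite-dimensional $T$-modules $M$ and $N$.
\end{prop}

\begin{proof}
The bijection in (W4) commutes with the twist by $\hs$, so the fixed simple $T^\ul$-modules correspond to the tuples of fixed projectives. By the description of resolutions in (W4), the classes of the corresponding standard modules are triangular with respect to the basis $\{[P_S]\}$. The diagonal entries are nonzero. So the map is bijective. The formula for $[M\circ N]$ follows from the exactness and associativity of $\circ$.

Apply Lemma \ref{lem:filt} with $Q=Q_j$. The summands with $a\gamma\ne\gamma$ contribute $0$. Since $[Q_j]$ is primitive, the invariant summands also contribute $0$, except for $\gamma=0$ and $\gamma=\alpha_j$. These two give \eqref{eq:coprod}. Induction on $\ell$ finishes the proof.
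\end{proof}

\subsection{Braiding}

\begin{prop}\label{prop:braid}
The functor $\BB_k$ induces on $K(T^\ul)$ the braiding $\check R_k$ of the $k$-th and $(k+1)$-st factors.
\end{prop}

\begin{proof}
Let $B_k$ be the induced operator. We establish two properties of it.

First, let $P$ be a projective $T^\ul$-module, and let $N$ be either $Q_j$ or $v_\mu$. Adding vertical strands on the right gives an equivariant map
\[
(\fB_k\otimes P)\circ N\longrightarrow\fB_k\otimes(P\circ N).
\]
Every permutation is a shuffle composed with a permutation of the strands of $P$ and a permutation of the strands of $N$, and the lengths add. The red crossing belongs to the permutation of the strands of $P$. So the map is onto, by the spanning set in (W5). The two sides have the same ordinary class, by (W3) and (W5), so the map is an isomorphism. We conclude that
\begin{equation}\label{eq:B1}
B_kF_j=F_jB_k,\qquad B_k(x\otimes w_\mu)=B_kx\otimes w_\mu\quad(k<\ell),
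\end{equation}
for $x\in K(T^\ul)$.

Second, let $M=N_1\circ\dots\circ N_{\ell-2}$ and $N=N_{\ell-1}$, where the $N_k$ are fixed indecomposable projectives. Write $\lambda=\lambda_{\ell-1}$ and $\mu=\lambda_\ell$. Let $\psi\in\fB_{\ell-1}$ be the block crossing in which the red strand $\mu$ moves to the left across all strands of $N$. It has degree $-(\wt N,\mu)$. The dots and crossings of $\tT^\lambda$ slide through it exactly, since $\mu$ is an outer strand of every triangle involved. So $\psi$ defines a map
\[
q^{-(\wt N,\,\mu)}\,M\circ v_\mu\circ N\longrightarrow\fB_{\ell-1}\otimes(M\circ N\circ v_\mu),
\]
which is equivariant by Lemma \ref{lem:block}.

This map is onto. To see this, apply an element of the spanning set to the generating subspace $M\boxtimes N\boxtimes v_\mu$. If all black strands of $N$ cross $\mu$, then the reduced diagram can be chosen to begin with $\psi$. Otherwise, one of them ends to the left of $\mu$, and hence to the left of $\lambda$. The reduced diagram can then be chosen to begin with an element of $\tT^\lambda$ whose top has a black leftmost strand, and this element kills $N$.

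By the last assertion of (W5), the map is an isomorphism and the higher Tor groups vanish. Therefore
\begin{equation}\label{eq:B2}
B_{\ell-1}(x\otimes y\otimes w_\mu)=q^{-(\wt y,\,\mu)}\,x\otimes w_\mu\otimes y.
\end{equation}

By \eqref{eq:coprod}, the tensor product is generated under the $F_j$ by the vectors whose last factor is a highest weight vector. So \eqref{eq:B1} and \eqref{eq:B2} determine all the $B_k$, by induction on $\ell$. The operators $\check R_k$ satisfy the same equations, by \eqref{eq:R}.
\end{proof}

The right adjoint of $\BB_k$ acts on equivariant complexes, and it is inverse to $\BB_k$ there as well. So every braid word $\beta$ gives an equivariant equivalence $\BB_\beta$, which induces $\check R_\beta$.

\section{Link homology and the twining formula}\label{sec:links}

\subsection{Cups and caps}

By its characterization in (W6), the simple module $L_\mu$ is fixed. Choose an equivariant structure on it. For $\um=(\mu_1,\dots,\mu_m)$, put
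\[
\cL_\um:=L_{\mu_1}\circ\dots\circ L_{\mu_m}.
\]
Every idempotent that acts nontrivially on $L_\mu$ begins and ends with a red strand. So only the trivial shuffle contributes to this product, and
\begin{equation}\label{eq:box}
\cL_\um=L_{\mu_1}\boxtimes\dots\boxtimes L_{\mu_m}\qquad\text{as a vector space.}
\end{equation}
In particular, $\cL_\um$ is a fixed simple module. Define a linear functional $\varphi_\um$ on $K(T^{(\mu_1,\mu_1,\dots,\mu_m,\mu_m)})$ by
\[
\varphi_\um[X]:=\Lef\big(\Ext(X,\cL_\um)^*\big).
\]

\begin{prop}\label{prop:cup}
The vector $[L_\mu]\in W_\mu\otimes W_\mu$ and the functional $\varphi_\mu$ are nonzero and $U_q(\g_a)$-invariant. Moreover,
\[
[\cL_\um]=[L_{\mu_1}]\otimes\dots\otimes[L_{\mu_m}],\qquad
\varphi_\um=\varphi_{\mu_1}\otimes\dots\otimes\varphi_{\mu_m}.
\]
\end{prop}

\begin{proof}
The functional $\varphi_\mu$ is nonzero on the projective cover of $L_\mu$. By the positivity in (W2), the series $\varphi_\mu[L_\mu]$ has constant term $1$, so $[L_\mu]\ne0$.

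We have $F_j[L_\mu]=0$ by (W6). We have $\varphi_\um F_j=0$ by Frobenius reciprocity, since no vector of $\cL_\um$ has a black rightmost strand. In a finite-dimensional module, a vector of weight $0$ that is killed by all $F_j$ is invariant. The same holds for functionals. The formula for $[\cL_\um]$ follows from Proposition \ref{prop:tensor}.

For the last formula, write $\um=(\um',\mu)$. Both $\varphi_\um$ and $\varphi_{\um'}\otimes\varphi_\mu$ vanish on the images of the $F_j$. Modulo these images, the tensor product is spanned by the classes of the projectives
\[
P=((M\circ v_\mu)\circ Q)\circ v_\mu,
\]
where $M$ and $Q$ are equivariant projectives. Put $P'=(v_\mu\circ Q)\circ v_\mu$. By \eqref{eq:box} and Frobenius reciprocity,
\[
\Hom(P,\cL_\um)=\Hom(M,\cL_{\um'})\otimes\Hom(P',L_\mu).
\]
So $\varphi_\um[P]=\varphi_{\um'}[M]\,\varphi_\mu[P']$. On the other hand, \eqref{eq:coprod} shows that $[P]-[M]\otimes[P']$ is a sum of terms $F_jx\otimes y$. These are killed by $\varphi_{\um'}\otimes\varphi_\mu$, so the two functionals agree on $[P]$.
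\end{proof}

\subsection{Invariance}

Let $b$ be a braid word on $m$ strands, with the labels $\um$ at both ends. Let $\tilde b$ be the braid on $2m$ strands in which the odd strands are braided by $b$, in a layer in front of the even strands. The even strands are vertical. Closing $\tilde b$ with $m$ adjacent cups and $m$ adjacent caps gives the closure $L$ of $b$, with its blackboard framing. Every framed link arises in this way. Put
\[
H(b):=\Ext\big(\BB_{\tilde b}\,\cL_\um,\ \cL_\um\big)^*.
\]
By (W6), $\cK(L)$ is obtained from $H(b)$ by a shift of the bigrading. The shift has the form $\sum_ks(\mu_k)$, where $s(\mu)$ depends only on $\mu$. Both arguments of $\Ext$ are equivariant, so $\hs$ acts on $\cK(L)$, and $\hs^r=1$.

\begin{prop}\label{prop:inv}
Suppose that the closures of $b$ and $b'$ are isotopic as labeled framed links. Then there is a bigraded isomorphism between the two models of $\cK(L)$ that intertwines the two automorphisms $\hs$ up to an $r$-th root of unity.
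\end{prop}

\begin{proof}
Write $H\sim H'$ if there is an isomorphism up to a shift which intertwines $\hs$ up to such a root. Call an equivariant complex \textit{rigid} if its endomorphisms of bidegree $(0,0)$ over $T^\ul$ are scalars. Each $\cL_\um$ is rigid, and so is its image under any braid. We use two observations.
\begin{enumerate}[label=(\alph*)]
\item Suppose that $X$ is rigid, and that $X'$ is equivariant and isomorphic to a shift of $X$ over $T^\ul$. The isomorphism spans a line, on which $\hs$ acts by an $r$-th root of unity. So replacing $X$ by $X'$ in either argument of $\Ext$ preserves the class under $\sim$.
\item Applying an equivariant equivalence to both arguments, or using an equivariant adjunction, preserves the action of $\hs$.
\end{enumerate}
By (a) and (W6), we may replace either argument by the object of any tangle that is isotopic to it up to framing. In particular, we may change the word that represents a braid. It remains to check the Markov moves for labeled braids.

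Let $b'=c^{-1}bc$, with labels $\um'$. Slide $c$ down the front layer, around the cups, and up into the back layer. It becomes a braid $e$ of the even strands, which commutes with $\tilde b$. Hence
\begin{align*}
H(b')^*&\sim\Ext(\BB_{\tilde b}\BB_{\tilde c}\cL_{\um'},\ \BB_{\tilde c}\cL_{\um'})\\
&\sim\Ext(\BB_e\BB_{\tilde b}\cL_\um,\ \BB_e\cL_\um)\sim H(b)^*.
\end{align*}

Let $b'=bt$, where $t$ is a crossing of either sign between the $m$-th strand and a new strand. Put $\mu=\mu_m$. The functor $-\circ L_\mu$ is exact and is given by an equivariant bimodule. So its left adjoint $\mathbb T$ is also given by an equivariant bimodule. We have
\begin{align*}
H(b')^*&\sim\Ext\big(\BB_{\tilde t}(\cL_\um\circ L_\mu),\ \BB_{\tilde b}^{-1}(\cL_\um\circ L_\mu)\big)\\
&\sim\Ext\big(\BB_{\tilde t}(\cL_\um\circ L_\mu),\ (\BB_{\tilde b}^{-1}\cL_\um)\circ L_\mu\big)\\
&\sim\Ext\big(\mathbb T\,\BB_{\tilde t}(\cL_\um\circ L_\mu),\ \BB_{\tilde b}^{-1}\cL_\um\big).
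\end{align*}
The first argument in the last line is the object of a tangle that consists of $m$ cups, one of which has a curl. By (a), it can be replaced with $\cL_\um$. So $H(b')\sim H(b)$.

Finally, both models are isomorphic to $\cK(L)$ as bigraded spaces, by (W6). This space is nonzero, and it has a lowest internal degree, in which it is finite dimensional. So it is not isomorphic to any nontrivial shift of itself, and the isomorphism that we found preserves the bigrading.
\end{proof}

\subsection{Lefschetz numbers}

\begin{thm}\label{thm:trace}
For the model of $\cK(L)$ given by any braid, $\Lef(\cK(L))=\pm\zeta\,P_{\g_a}(L)$, where $\zeta^r=1$.
\end{thm}

\begin{proof}
By Propositions \ref{prop:braid} and \ref{prop:cup},
\[
\Lef(H(b))=(\varphi_{\mu_1}\otimes\dots\otimes\varphi_{\mu_m})\,\check R_{\tilde b}\,\big([L_{\mu_1}]\otimes\dots\otimes[L_{\mu_m}]\big).
\]
The invariant $P_{\g_a}(L)$ is given by the same formula, with the coevaluation in place of $[L_\mu]$ and the quantum trace in place of $\varphi_\mu$. The invariant vectors of $W_\mu\otimes W_\mu$ form a line, and so do the invariant functionals. Including the shifts $s(\mu)$, we obtain
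\begin{equation}\label{eq:kappa}
\Lef(\cK(L))=\kappa(\mu_1)\cdots\kappa(\mu_m)\,P_{\g_a}(L),
\end{equation}
where $\kappa(\mu)\in\F^\times$ depends only on $\mu$.

The zero-framed unknot with label $\mu$ is the closure of the trivial braid on one strand. It is also the closure of $s_1s_2^{-1}$ on three strands, where $s_1,s_2$ are the Artin generators. Proposition \ref{prop:inv} and \eqref{eq:kappa} show that $\kappa(\mu)^2$ is an $r$-th root of unity. If $r=3$, then $\kappa(\mu)$ is a cube root of unity up to sign. If $r=2$, then the traces are integers, so $\kappa(\mu)$ has rational coefficients and equals $\pm1$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
The polynomial $P_{\g_a}(L)$ is nonzero, since its value at $q=1$ is a product of dimensions. By Theorem \ref{thm:trace}, there is therefore a unique way to multiply $\hs$ by an $r$-th root of unity so that (ii) holds. With this normalization, the root of unity in Proposition \ref{prop:inv} must be $1$. This proves (i).
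\end{proof}

\subsection{Congruences and examples}

\begin{cor}\label{cor:cong}
For every link $L$ with $a$-invariant labels,
\[
P_\g(L)\equiv\pm P_{\g_a}(L)\pmod r.
\]
Moreover, $\sum_i\dim\cK^{i,j}(L)$ is at least the absolute value of the coefficient of $q^j$ in $P_{\g_a}(L)$.
\end{cor}

\begin{proof}
Let $\zeta$ be a primitive $r$-th root of unity. The trace of $\hs$ on $\cK^{i,j}(L)$ is congruent to the dimension modulo $1-\zeta$, and its absolute value is at most the dimension. The coefficients of both polynomials are integers.
\end{proof}

For $\sl_N$ with labels of the form $\lambda+\lambda^*$ and $N$ large, the congruence is a specialization of those of Rudolph \cite{Rud} and of Morton and Ryder \cite{MR} between HOMFLY and Kauffman invariants. The Main Theorem realizes it by a symmetry of link homology, and extends it to the other types.

\begin{ex}
Let $\g=\sl_3$, and label all components by the adjoint representation. Then $\g_a=\sl_2$ with parameter $q^4$, and the label becomes the two-dimensional representation. So the Lefschetz number is the framed Jones polynomial evaluated at $q^4$. For the unknot,
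\[
P_\g=q^4+2q^2+2+2q^{-2}+q^{-4},\qquad P_{\g_a}=q^4+q^{-4}.
\]
\end{ex}

\begin{ex}
For $D_4$ with triality, the adjoint representation folds to the $7$-dimensional representation of $G_2$. Write $\{k\}=q^k+q^{-k}$. For the unknot,
\[
P_\g=4+4\{2\}+3\{4\}+3\{6\}+\{8\}+\{10\},\qquad P_{\g_a}=1+\{2\}+\{8\}+\{10\},
\]
and these agree modulo $3$. Likewise, the adjoint representation of $E_6$ folds to the $26$-dimensional representation of $F_4$.
\end{ex}

\begin{remark}
For $\sl_{2n}$ with label $\omega_n$, the homology $\cK(L)$ is the $\Lambda^n$-colored Khovanov--Rozansky homology, by Mackaay and Webster \cite{MW}. The Main Theorem then gives an involution of the kind sought in \cite{BER}, for every $n$. We have not compared it with the involution constructed there. In particular, we make no claim about the three conjectures of that paper.
\end{remark}

\begin{question}
The involution of \cite{KS} acts semilinearly over the ring of equivariant parameters. Does $\hs$ extend in the same way to equivariant deformations of $\cK(L)$? If so, do its eigenspaces give concordance invariants?
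\end{question}

\end{document}
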